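\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sS{{\mathcal S}}
\newcommand\sK{{\mathcal K}}
\newcommand\Q{{\mathcal Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\Lo{\otimes^{\mathbf L}}
\newcommand\RG{{\mathbf R}\Gamma}
\newcommand\ev{\Lambda^{\mathrm{ev}}}
\newcommand\od{\Lambda^{\mathrm{odd}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
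\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Syzygies of Small Rank and the Evans--Griffith Criterion\\ on Quadrics and Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnotetext{Mathematics Subject Classification 2020: 14J60, 14F06, 13D02, 13C14.\\
Keywords: spinor bundles; splitting criteria; syzygy theorem; Fano varieties.}}

\begin{abstract}
We classify, in every characteristic, the vector bundles $E$ of rank $r<n$ on a smooth quadric $\Q_n$, $n\geq 3$, such that $H^i_*(E)=0$ for $0<i<r$. They all split unless $n=3,4,5,6$ or $10$. It follows that the hypothesis $H^{n-1}_*(E)=0$ in the criterion of Ballico and Malaspina can be dropped exactly when $n\neq 4,5,6,10$. Our tool is a syzygy theorem for modules which need not have finite projective dimension. It also extends the Evans--Griffith criterion to Fano manifolds in characteristic zero: if $\omega_X=\sO_X(-\iota)$ with $\sO_X(1)$ ample and globally generated, then the vanishing of $H^i_*(E)$ for $0<i<r$ implies its vanishing for $0<i<\iota-1$.
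\end{abstract}

\section{Introduction}

The syzygy theorem of Evans and Griffith \cite{EG} says that, over a regular local ring containing a field, a $j$-th syzygy of rank less than $j$ is free. Let us write $H^i_*(E)=\bigoplus_t H^i(E(t))$, and say that a bundle \emph{splits} if it is a direct sum of line bundles $\sO(t)$. The syzygy theorem gives the following refinement of Horrocks' criterion \cite{Ho}: a bundle $E$ of rank $r\leq n$ on $\PP^n$ splits as soon as $H^i_*(E)=0$ for $i=1,\dots,r-1$.

On a smooth quadric $\Q_n\subset\PP^{n+1}$ one also has the spinor bundles \cite{O1}: one bundle $\Sigma$ if $n$ is odd, and two bundles $\Sigma_1,\Sigma_2$ if $n$ is even. They have rank $2^{\lfloor (n-1)/2\rfloor}$, and we normalize each of them to be its first twist with a nonzero section. By Kn\"orrer's theorem (\cite{Kn}, see also \cite{BEH}) the bundles without intermediate cohomology, or ACM bundles, are the direct sums of twists of $\sO$ and of spinor bundles. A cohomological splitting criterion is due to Ottaviani \cite{O2}. Ballico and Malaspina obtained the following analogue of the Evans--Griffith criterion.

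\begin{theorem}[Ballico--Malaspina \cite{BM}]\label{tBM}
In characteristic zero, let $E$ be a bundle of rank $r$ on $\Q_n$ such that $H^i_*(E)=0$ for $0<i<\min\{r,n\}$ and $H^{n-1}_*(E)=0$. Then $E$ is a direct sum of line bundles and twisted spinor bundles.
\end{theorem}

They observe that the hypothesis on $H^{n-1}_*$, which has no counterpart on $\PP^n$, cannot simply be omitted, because of certain bundles of rank $3$ on $\Q_4$ and $\Q_5$.

The first aim of this paper is to determine what happens without this hypothesis, and without any restriction on the characteristic. If $r\geq n$, the remaining hypothesis says that $E$ is ACM. So we consider $r<n$, and we leave aside the line bundles on $\Q_2$.

\begin{definition}\label{dbasic}
A vector bundle $P$ on $\Q_n$ is \emph{basic} if there is an exact sequence
$$0\to\sO^{a}\to\sS\to P\to 0,$$
where $n$, $\sS$ and $a$ are given by a column of the following table $(i=1,2)$:
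\begin{equation}\label{table}
\begin{array}{c|ccccccc}
n&3&4&4&5&6&6&10\\ \hline
\sS&\Sigma&\Sigma_i&\Sigma_1\oplus\Sigma_2&\Sigma&\Sigma_i&\Sigma_i\oplus\Sigma_i&\Sigma_i\\
a&0&0&1&1&1&3&7\\
\rk P&2&2&3&3&3&5&9
\end{array}
\end{equation}
\end{definition}

Every column occurs, in every characteristic (Remark \ref{rexist}). Our main result is the following.

\begin{theorem}\label{t1}
Let $E$ be a vector bundle of rank $r<n$ on $\Q_n$, $n\geq3$, in any characteristic. The following conditions are equivalent:
\begin{enumerate}
\item $H^i_*(E)=0$ for $i=1,\dots,r-1$.
\item $H^i_*(E)=0$ for $i=1,\dots,n-2$.
\item Either $E$ splits, or for some integer $t$ there is an exact sequence
$$0\to L\to E(t)\to P\to 0$$
with $L$ split (possibly zero) and $P$ basic.
\end{enumerate}
In particular, if $n\neq 3,4,5,6,10$, then $(1)$ holds if and only if $E$ splits.
\end{theorem}

So the hypothesis on $H^{n-1}_*$ is needed only on $\Q_4,\Q_5,\Q_6$ and $\Q_{10}$, and on $\Q_{10}$ only in rank $9$. The basic bundles of rank $3$ are well known (see \cite{O1}). They appear in Malaspina's classification \cite{M1,M2} of the bundles of rank at most $3$ with $H^2_*=\dots=H^{n-2}_*=0$. In characteristic zero, the bundles $\sS$ in the table are exactly the non-big Ulrich bundles on $\Q_n$, $n\geq 3$, which were classified by Lopez, Mu\~noz and Sierra \cite{LMS}.

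Our second aim is to show that the implication $(1)\Rightarrow(2)$ and the criterion on $\PP^n$ are instances of a single statement about the Fano index.

\begin{theorem}\label{t2}
In characteristic zero, let $X$ be a smooth projective variety of dimension $n$ with $\omega_X\cong\sO_X(-\iota)$, where $\sO_X(1)$ is ample and globally generated. Let $E$ be a vector bundle of rank $r\leq n$ on $X$ such that $H^i_*(E)=0$ for $i=1,\dots,r-1$. Then
$$H^i_*(E)=0\quad\text{for } i=1,\dots,\iota-2.$$
\end{theorem}

On a smooth hypersurface of degree $e$ this gives the range $1\leq i\leq n-e$. The case $e=1$ is the Evans--Griffith criterion, and the case $e=2$ together with Kn\"orrer's theorem implies Theorem \ref{tBM}. The bound $\iota-2$ is optimal for every $\iota\geq2$ (Remark \ref{rsharp}).

Both results come from a local statement, Theorem \ref{tlocal}, which extends the syzygy theorem to Gorenstein rings with a suitable complete intersection section. We also find that the syzygy theorem holds, with no assumption on the projective dimension, for all ordinary double points of dimension $d\geq2$ if and only if $d=8$, $d=10$ or $d\geq12$ (Corollary \ref{codp}).

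The proof of Theorem \ref{tBM} uses Le Potier's vanishing theorem, as does Ein's proof \cite{Ein} of the criterion on $\PP^n$. We return instead to the idea of Evans and Griffith of testing a finite free resolution against a big Cohen--Macaulay module. We apply it to a Cohen--Macaulay approximation \cite{AB}, over a Rees algebra. For the use of Rees algebras in the study of order ideals, see \cite{EHU}. The specialization step is modelled on the vanishing theorem for maps of Tor of Hochster and Huneke \cite{HH2}, and on its version for derived splinters due to Ma \cite{Ma}.

We work over an algebraically closed field $k$. Its characteristic is arbitrary unless otherwise stated.

\section{Syzygies of small rank: definitions and properties}

All rings are essentially of finite type over $k$, except for completions and absolute integral closures. We abbreviate ``maximal Cohen--Macaulay'' to MCM.

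\begin{definition}
A finitely generated module $M$ over a ring $R$ satisfies $(S_j)$ if $\depth M_\fq\geq\min\{j,\hgt\fq\}$ for every prime $\fq$ of $R$.
\end{definition}

Over a Gorenstein local ring this means that $M$ is a $j$-th syzygy. We will consider modules of rank $r$ which satisfy $(S_{r+1})$. By \cite{EG}, such a module is free at every prime at which $R$ is regular.

\begin{remark}\label{rdict}
Let $E$ be a bundle of rank $r\leq n$ on a polarized variety $X$ of dimension $n$, whose section ring $G=H^0_*(\sO_X)$ is Cohen--Macaulay. Let $\fm$ be the irrelevant ideal and put $M=H^0_*(E)$. Then $M$ is locally free away from $\fm$, we have $H^0_\fm(M)=H^1_\fm(M)=0$, and $H^{i+1}_\fm(M)=H^i_*(E)$ for $i\geq 1$. Hence $M_\fm$ satisfies $(S_{r+1})$ if and only if $H^i_*(E)=0$ for $i=1,\dots,r-1$.
\end{remark}

\begin{definition}[\cite{Bh}]
A domain $D$ is a \emph{derived splinter} if, for every proper surjective morphism $Z\to\Spec D$, the map $D\to\RG(Z,\sO_Z)$ has a left inverse in the derived category of $D$-modules.
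\end{definition}

In characteristic zero these are the domains with rational singularities (\cite{Ko}, \cite{Bh}). In positive characteristic they are the domains which are direct summands of all their finite extensions. They include the regular domains, their direct summands, and the Gorenstein $F$-rational domains \cite{Bh}.

Local cohomology of complexes will be computed with the \v Cech complex, so it commutes with localization and with filtered colimits. To a domain $T$ we attach a bounded complex of $T$-modules $B$, with a natural map $T\to B$, as follows. In characteristic zero, $B=\RG(Z,\sO_Z)$ for a resolution of singularities $Z\to\Spec T$. In positive characteristic, $B=T^+$ is the integral closure of $T$ in an algebraic closure of its fraction field. In both cases
\begin{equation}\label{eB}
H^i_\fp(B_\fp)=0\quad\text{for every prime $\fp$ of $T$ and every } i<\hgt\fp .
\end{equation}
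In the first case this is the local dual of the Grauert--Riemenschneider vanishing theorem \cite{GR}. In the second case it is the theorem of Hochster and Huneke \cite{HH} that $(T_\fp)^+=(T^+)_\fp$ is a big Cohen--Macaulay algebra.

\begin{proposition}\label{plift}
Let $R$ be a Gorenstein local domain and $M$ a module of rank $r$ satisfying $(S_{r+1})$. Let
\begin{equation}\label{eapp}
0\to Y\to A\to M\to 0
\end{equation}
be an exact sequence of finitely generated modules with $A$ MCM and $\pd Y<\infty$. Let $R\to D$ be a homomorphism to a derived splinter, and assume that $M$ is free at the prime $\ker(R\to D)$. Then every torsion element of the $D$-module $M\otimes_R D$ is the image of a torsion element of $A\otimes_R D$.
\end{proposition}

\begin{proof}
All tensor products are over $R$. We may assume that $M$ is not free. Let $I$ be the ideal of its non-free locus and put $U=\Spec R\setminus V(I)$. By hypothesis $ID\neq0$. Choose generators $e_1,\dots,e_\mu$ of $M$, and let $z=\sum e_j\otimes z_j$ be a torsion element of $M\otimes D$.

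\smallskip
\emph{Step 1: a universal torsion element.} Over $U$, the kernel $N$ of $R^\mu\to M$ is a subbundle of rank $\mu-r$. Let $\Spec T$ be the closure of its total space in $\Spec R[t_1,\dots,t_\mu]$. Then $T$ is a domain containing $R$, of transcendence degree $\mu-r$ over $R$. If $\fp$ is a prime of $T$ and $\fq=\fp\cap R$, the dimension formula gives
\begin{equation}\label{eht}
\hgt\fp=\hgt\fq+(\mu-r)-\operatorname{trdeg}_{k(\fq)}k(\fp)\ \geq\ \hgt\fq-r .
\end{equation}
The element $s=\sum e_j\otimes t_j$ of $M\otimes T$ vanishes over $U$.

Since $z$ is torsion and $ID\neq 0$, the morphism $(z_1,\dots,z_\mu):\Spec D\to\mathbb A^\mu_R$ sends the generic point into the total space of $N|_U$. So it factors through $\Spec T$, and we get a homomorphism of $R$-algebras $T\to D$ which takes $s$ to $z$.

The map $M\Lo T\to M\otimes T$ is an isomorphism on $H^0$ and a quasi-isomorphism over $U$. Hence the exact sequence
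$$H^0_I(M\Lo T)\to H^0(M\Lo T)\to H^0(U,M\Lo T)$$
shows that $s$ is the image of a class $\tilde s\in H^0_I(M\Lo T)$.

\smallskip
\emph{Step 2: lifting over $B$.} Let $B$ be the complex attached to $T$, and let $C=Y\Lo B$. This is a bounded complex of $T$-modules. We claim that $\partial=0$ in the exact sequence
$$H^0_I(A\Lo B)\to H^0_I(M\Lo B)\xrightarrow{\ \partial\ }H^1_I(C).$$
Let $\fp\supseteq IT$ be a prime and $\fq=\fp\cap R$. Tensoring $B_\fp$ with a minimal free resolution of $Y_\fq$ and using (\ref{eB}), we get
$$H^i_\fp(C_\fp)=0\quad\text{for } i<\hgt\fp-\pd Y_\fq .$$
There are two types of such primes $\fp$.
\begin{itemize}
\item[(a)] $M_\fq$ is not MCM. Then $\depth M_\fq\geq r+1$, and $\depth Y_\fq=\depth M_\fq+1\geq r+2$. By the Auslander--Buchsbaum formula and (\ref{eht}),
$$\pd Y_\fq\leq\hgt\fq-r-2\leq\hgt\fp-2.$$
So $H^i_\fp(C_\fp)=0$ for $i\leq1$.
\item[(b)] $M_\fq$ is MCM. Then $Y_\fq$ is free. As $\fp\neq0$, we have $H^i_\fp(C_\fp)=0$ for $i\leq0$. Moreover $\Ext^1_{R_\fq}(M_\fq,R_\fq)=0$, because $R$ is Gorenstein. So (\ref{eapp}) splits at $\fq$, and $\partial_\fp=0$.
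\end{itemize}
Suppose that $H^j_I(C)=0$ for all $j<i$. Since $\RG_\fp=\RG_\fp\RG_I$ for $\fp\supseteq IT$, we then have
$$H^i_\fp(C_\fp)=H^0_\fp\bigl(H^i_I(C)_\fp\bigr).$$
This is nonzero whenever $\fp$ is an associated prime of the $T$-module $H^i_I(C)$, and all these associated primes contain $IT$. Every nonzero $T$-module has an associated prime. So, by induction on $i$, we get $H^i_I(C)=0$ for $i\leq0$, and then all associated primes of $H^1_I(C)$ are of type (b). But the image of $\partial$ vanishes at the primes of type (b). It therefore has no associated prime, and the claim follows.

Thus the image of $\tilde s$ in $H^0_I(M\Lo B)$ lifts to $H^0_I(A\Lo B)$.

\smallskip
\emph{Step 3: specialization.} In positive characteristic $B$ is a filtered union of finite extensions of $T$, so a lift already exists over one of them. In every characteristic we thus have a proper surjective morphism $Z\to\Spec T$ and a class
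$$\sigma\in H^0_I\bigl(A\Lo\RG(Z,\sO_Z)\bigr)$$
which lifts the image of $\tilde s$. The base change $Z_D\to\Spec D$ is proper and surjective. Since $D$ is a derived splinter, the map $T\to D$ factors in the derived category as
$$T\to\RG(Z,\sO_Z)\to\RG(Z_D,\sO_{Z_D})\to D .$$
Push $\sigma$ forward to $H^0_I(A\Lo D)$, and then to $H^0(A\Lo D)=A\otimes D$. The element we obtain maps to the image of $s$ in $M\otimes D$, which is $z$. It is killed by a power of $I$, so it is torsion.
\end{proof}

\begin{theorem}\label{tlocal}
Let $R$ be a Gorenstein local domain. Let $x_1,\dots,x_c$ be a regular sequence such that $D=R/(x_1,\dots,x_c)$ is a derived splinter of positive dimension. Let $M$ be a nonzero module of rank $r$ satisfying $(S_{r+1})$. Then $x_1,\dots,x_c$ is an $M$-regular sequence and $M\otimes_RD$ is a torsion-free $D$-module. In particular
$$\depth M\geq c+1 .$$
\end{theorem}

\begin{proof}
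The prime $\fq=(x_1,\dots,x_c)$ is generated by a regular sequence, so $R_\fq$ is regular and $M_\fq$ is free. By \cite{AB}, every finitely generated module over a Gorenstein local ring fits in a sequence (\ref{eapp}). The module $A\otimes D$ is MCM over the domain $D$, hence torsion-free. By Proposition \ref{plift}, $M\otimes D$ is torsion-free.

Put $R_j=R/(x_1,\dots,x_j)$ and $M_j=M\otimes R_j$. Each $R_j$ is a domain, because a local ring in which a nonzerodivisor generates a prime ideal is a domain. We show by descending induction that $M_j$ is torsion-free over $R_j$, and this gives the remaining assertions.

Let $j<c$ and let $\Theta\subset M_j$ be the torsion submodule. Since $x_{j+1}$ is regular on $M_j/\Theta$, the module $\Theta/x_{j+1}\Theta$ embeds in $M_{j+1}$. Since $M_\fq$ is free, $\Theta$ is killed by an element outside $\fq$, and this element is nonzero in $R_{j+1}$. As $M_{j+1}$ is torsion-free, $\Theta/x_{j+1}\Theta=0$. So $\Theta=0$ by Nakayama's lemma.
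\end{proof}

For $R$ regular and $c=\dim R-1$, the conclusion is that of the syzygy theorem.

\begin{proof}[Proof of Theorem \ref{t2}]
There is nothing to prove if $\iota\leq2$. If $\iota>n$, then $(X,\sO_X(1))=(\PP^n,\sO(1))$ by the Kobayashi--Ochiai theorem, and \cite{EG} applies. So let $3\leq\iota\leq n$.

By Kodaira vanishing the ring $G=H^0_*(\sO_X)$ is Cohen--Macaulay. Its canonical module is $G(-\iota)$, so it is Gorenstein. Let $c=\iota-1$, let $x_1,\dots,x_c\in G_1$ be general, and put $\bar G=G/(x_1,\dots,x_c)$. As $\sO_X(1)$ is globally generated, Bertini's theorem shows that $\bar G$ has dimension $n+1-c\geq2$ and is regular away from the vertex. Hence the $x_j$ form a regular sequence, and $\bar G$ is a normal Cohen--Macaulay domain with canonical module $\bar G(-1)$.

A normal Cohen--Macaulay graded ring with an isolated singularity has rational singularities if its canonical module vanishes in all degrees $\leq0$ (\cite{Fl}, \cite{Wa}). So Theorem \ref{tlocal} applies to $G_\fm$, and by Remark \ref{rdict} it gives $\depth H^0_*(E)\geq\iota$. This is the required vanishing.
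\end{proof}

\begin{remark}\label{rsharp}
Let $\iota\geq2$ and $X=\PP^{\iota-1}\times\PP^{\iota-1}$, with $\sO_X(1)=\sO(1,1)$. The line bundle $E=\sO(-\iota,0)$ satisfies the hypothesis of Theorem \ref{t2}, and $H^{\iota-1}(E)\neq0$. So the range in that theorem cannot be enlarged. We do not know whether it can be enlarged for smooth hypersurfaces of degree at least $3$.
\end{remark}

For quadrics no assumption on the characteristic is needed, and we can allow singularities. By a \emph{double point} we mean a ring $R=\widetilde R/(f)$, where $\widetilde R$ is the local ring of a smooth variety at a closed point and $f$ has order two. We denote by $q$ the initial form of $f$. The double point is \emph{ordinary} if $q$ defines a smooth projective quadric.

\begin{corollary}\label{cdouble}
Let $R$ be a double point with $q$ irreducible, and let $M$ be a module of rank $r$ satisfying $(S_{r+1})$. Then $\depth M\geq\dim R-1$.

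In particular, let $E$ be a bundle of rank $r\leq n$ on an integral quadric in $\PP^{n+1}$. If $H^i_*(E)=0$ for $i=1,\dots,r-1$, then $H^i_*(E)=0$ for $i=1,\dots,n-2$.
\end{corollary}

\begin{proof}
The ring $R$ is a Gorenstein domain. The quadric $\{q=0\}$ has a plane section which is a smooth conic. So there is a regular sequence of length $\dim R-2$ whose quotient $D$ is an ordinary double point of dimension two. The completion of $D$ is
$$k[[x,y,z]]/(xy-z^2)\cong k[[u^2,uv,v^2]],$$
which is a direct summand of $k[[u,v]]$. In characteristic zero $D$ is therefore a rational singularity. In positive characteristic $D$ is a direct summand of every finite extension, since this can be checked after completion. Now apply Theorem \ref{tlocal} and Remark \ref{rdict}.
\end{proof}

\section{Spinor bundles on $\Q_n$ and their quotients}

Let $V$ be a vector space of dimension $n+2\geq3$, with a quadratic form $q$ which defines the smooth quadric $\Q_n$ in the space of lines of $V$. A \emph{Clifford module} is a finite dimensional $\mathbb Z/2$-graded vector space $W=W_0\oplus W_1$ with a linear action of $V$ by odd operators, such that $v^2=q(v)$ for all $v\in V$.

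We recall the structure of these modules, which is the same in all characteristics (see \cite{BEH} and \cite[Chapter IV]{Ks}). Every Clifford module is a direct sum of simple ones. If $\dim V=2l$, write $V=U\oplus U^*$ with $U$ and $U^*$ isotropic. There are two simple modules: the exterior algebra $\Lambda U$, on which $V$ acts by wedge product and contraction, and the same module with the opposite grading. If $\dim V=2l-1$, then $V$ is a hyperplane in such a space $U\oplus U^*$, and the restriction of $\Lambda U$ is the only simple module.

Let $[v]\in\Q_n$. There is $v'\in V$ with $vv'+v'v=1$, so $\ker v=\im v$ on $W$. A non-isotropic vector of $v^\perp$ gives an isomorphism $W_0\to W_1$ which identifies the kernels of $v$ on these two spaces. Hence both kernels have dimension $\kappa=\frac12\dim W_0$. We obtain two vector bundles of rank $\kappa$ on $\Q_n$:
$$\sK_W=\ker\bigl(W_0\otimes\sO\to W_1\otimes\sO(1)\bigr),\qquad \sS_W=(W_0\otimes\sO)/\sK_W .$$
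They are ACM, and the spinor bundles are the $\sS_W$ with $W$ simple.

\begin{definition}
For $W\neq0$, let $C_W\subset W_0$ be the union of the fibres of $\sK_W$. It is a closed irreducible cone. We set $\rho(W)=\dim C_W-\kappa$.
\end{definition}

A linear map $h$ defined on $W_0$ is injective on all fibres of $\sK_W$ if and only if $\ker h\cap C_W=0$. In this case $h$ is finite on $C_W$, so $h(C_W)$ is a closed cone of dimension $\kappa+\rho(W)$. In particular
\begin{equation}\label{erho}
\rk h\geq\kappa+\rho(W).
\end{equation}

In characteristic zero, the next statement is essentially the classification of non-big Ulrich bundles on quadrics in \cite{LMS}. We give a proof which does not depend on the characteristic.

\begin{proposition}\label{prho}
Let $n\geq3$ and $W\neq0$. If $(n,\sS_W)$ appears in the table $(\ref{table})$, then $\rho(W)=\kappa/2+1$, which is the entry in the last row. Otherwise $\rho(W)=n$. In particular, $\rho(W)\geq n/2$ in all cases.
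\end{proposition}

\begin{proof}
Fix a general point $[v]\in\Q_n$. The quadratic space $V'=v^\perp/\langle v\rangle$ has dimension $n$ and defines a smooth quadric $\Q_{n-2}$. The kernel $W'$ of $v$ on $W$ is a Clifford module for $V'$, and $W'_0$ is the fibre of $\sK_W$ at $[v]$. For dimension reasons, the operation $W\mapsto W'$ takes simple modules to simple modules. It commutes with reversing the grading, so for even $n$ it takes the two simple modules to distinct ones.

For $0\neq w\in W_0'$, let $\nu(w)$ be the dimension of $\operatorname{Ann}(w)=\{u\in V': uw=0\}$. The annihilator of $w$ in $V$ is an isotropic subspace containing $v$. So it lies in $v^\perp$, and it has dimension $\nu(w)+1$. Thus the map from the total space of $\sK_W$ onto $C_W$ has fibre $\PP^{\nu(w)}$ over $w$. It follows that
$$\rho(W)=n-\delta,$$
where $\delta$ is the value of $\nu$ at a general element of $W'_0$.

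The incidence variety
$$J=\{([u],w)\in\Q_{n-2}\times W'_0 : uw=0\}$$
is a vector bundle of rank $\kappa/2$ over $\Q_{n-2}$. Put $\epsilon=n-1-\kappa/2$. Then $J$ is irreducible of dimension $\kappa+\epsilon-1$. The projection $J\to W_0'$ is proper, and its fibre over $w\neq0$ is $\PP^{\nu(w)-1}$. If it is not surjective, then $\delta=0$. If it is surjective, then $\delta=\epsilon\geq1$. By the theorem on fibre dimensions, it is surjective as soon as some $w$ has $\nu(w)=\epsilon\geq1$. It is not surjective if some $w$ has $\nu(w)=0$.

The inequality $\epsilon\geq1$ means $\kappa\leq2n-4$. Since $\kappa$ is a multiple of $2^{\lfloor(n-1)/2\rfloor}$, this leaves only
$$(n,\kappa)=(3,2),\ (4,2),\ (4,4),\ (5,4),\ (6,4),\ (6,8),\ (7,8),\ (8,8),\ (10,16).$$

Let first $n=2l$. Write $V'=U\oplus U^*$, let $e_1,\dots,e_l$ be a basis of $U$, and put $e_{12}=e_1\wedge e_2$, and so on. The space $W_0'$ is a sum of copies of $\ev=\ev U$ and $\od=\od U$. The isometry exchanging $e_1$ and $e_1^*$ interchanges the two simple modules. So it is enough to examine the following cases:
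$$
\begin{array}{c|c|c|c|c|c}
n&W_0'&\epsilon&w&\operatorname{Ann}(w)&\delta\\ \hline
4&\ev&2&1&U^*&2\\
4&\ev\oplus\od&1&(1,e_1)&\langle e_2^*\rangle&1\\
4&\ev\oplus\ev&1&(1,e_{12})&0&0\\
6&\ev&3&1&U^*&3\\
6&\ev\oplus\ev&1&(1,e_{12})&\langle e_3^*\rangle&1\\
6&\ev\oplus\od&1&(1,e_{123})&0&0\\
8&\ev&3&1+e_{1234}&0&0\\
10&\ev&1&1+e_{1234}&\langle e_5^*\rangle&1
\end{array}
$$
In each row, a vector $(x,\xi)\in U\oplus U^*$ which kills $w$ has $x=0$, as one sees in exterior degree one in the first summand. So $\operatorname{Ann}(w)$ consists of the $\xi\in U^*$ whose contraction with $w$ vanishes.

Now let $n=2l-1\in\{3,5,7\}$. Then $V'$ is a hyperplane in $U\oplus U^*$ and $W_0'=\ev$. For $n=3,5$ take $w=1$. Since $V'$ contains no isotropic subspace of dimension $l$, the space $\operatorname{Ann}(w)=U^*\cap V'$ has dimension $l-1=\epsilon$. So $\delta=\epsilon$. For $n=7$, the element $w=1+e_{1234}$ gives $\delta=0$.

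Thus $\delta>0$ exactly in the cases listed in (\ref{table}), and then $\rho(W)=n-\epsilon=\kappa/2+1$.
\end{proof}

\begin{remark}\label{rexist}
Suppose that $(n,\sS_W)$ appears in the table. Let $h:W_0\to\Gamma$ be a linear map with $\dim\Gamma=\kappa+\rho(W)$ and $\ker h\cap C_W=0$. By (\ref{erho}) it is surjective, so $\dim\ker h=\kappa-\rho(W)=a$. Therefore
$$P=(\Gamma\otimes\sO)/h(\sK_W)\cong\sS_W/(\ker h\otimes\sO)$$
is a basic bundle. Since $\dim C_W=\dim\Gamma$, a general $h$ satisfies $\ker h\cap C_W=0$. Hence every column of the table occurs.
\end{remark}

\section{The Evans--Griffith criterion on quadrics}

Let $(R,\fm)$, with $R=\widetilde R/(f)$, be an ordinary double point of dimension $n+1\geq4$. Its initial form $q$ is a quadratic form on the Zariski tangent space $V$, and it defines $\Q_n$.

Let $N$ be an MCM module without free summands. By \cite{Ei} there are square matrices $\varphi,\psi$, with entries in the maximal ideal of $\widetilde R$ and with $\varphi\psi=\psi\varphi=f\cdot\mathrm{id}$, which give an exact periodic complex of free $R$-modules
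\begin{equation}\label{emf}
\cdots\to F_1\xrightarrow{\varphi}F_0\xrightarrow{\psi}F_1\to\cdots,\qquad N=\im\varphi=\ker\psi\cong\coker\psi .
\end{equation}
The module $F_0/N$ is again MCM. So $\Ext^1_R(F_0/N,R)=0$, and every map from $N$ to a free module extends to $F_0$.

The linear parts of $\varphi$ and $\psi$ make $W=W_0\oplus W_1$, where $W_i=F_i\otimes k$, into a Clifford module. The linear part of $\psi$ is invertible wherever $q\neq0$, so $\det\psi$ has order $\dim W_0$. On the other hand, $\det\psi$ is a unit times $f^{\rk N}$. Hence
\begin{equation}\label{erk}
\rk N=\tfrac12\dim W_0=\rk\sK_W .
\end{equation}

\begin{proposition}\label{plin}
Let $M$ be a non-free $R$-module of rank $r$ satisfying $(S_{r+1})$, and let
$$0\to N\to F\to M\to0$$
be a minimal free cover. Then $N$ is MCM and has no free summand.

Moreover, present $N$ as in $(\ref{emf})$, and let $g:F_0\to F$ be any extension of the inclusion of $N$. Then the induced map $\bar g:W_0\to F\otimes k$ is injective on every fibre of $\sK_W$. In particular $r\geq\rho(W)$.
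\end{proposition}

\begin{proof}
By Corollary \ref{cdouble} we have $\depth M\geq n$, so $N$ is MCM. Write $N=N'\oplus N''$, where $N''$ is free and $N'$ has no free summand. Take (\ref{emf}), $W$ and $g$ for $N'$, and put $A'=F_0/N'$. The map $g$ induces a map $A'\to M$, and we get an exact sequence
$$0\to F_0\oplus N''\to A'\oplus F\to M\to 0,$$
whose first map is $(y,y'')\mapsto([y],\,y''-g(y))$. This is a sequence of the form (\ref{eapp}).

Fix $p=[v]\in\Q_n$. The blow-up of the closed point of $\Spec R$ is regular, with exceptional divisor $\Q_n$. Let $D$ be the local ring of a smooth curve meeting this divisor transversally at $p$. It is a discrete valuation ring with residue field $k$. For a suitable uniformizer $\tau$, the map $R\to D$ sends each $x\in\fm$ to $dx(v)\,\tau$ modulo $\tau^2$. Its kernel is a non-maximal prime, at which $R$ is regular and $M$ is free.

Write $M\otimes D\cong D^r\oplus\Theta$, with $\Theta$ the torsion submodule. The image $\bar\Theta$ of $\Theta$ in $M\otimes k=F\otimes k$ has dimension $\rk F-r=\rk N$.

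By Proposition \ref{plift}, every element of $\Theta$ comes from a torsion element of $A'\otimes D$. Let $y\in F_0\otimes D$ represent the latter. Since $\psi$ factors through $A'$ and $F_1\otimes D$ is torsion-free, we have $\psi y=0$. Dividing by $\tau$ and reducing modulo $\tau$, we find that the class $\bar y\in W_0$ satisfies $v\bar y=0$. So $\bar y$ lies in the fibre $\sK_W(p)$, and $\bar\Theta\subset\bar g(\sK_W(p))$. By (\ref{erk}),
$$\rk N=\dim\bar\Theta\leq\dim\bar g(\sK_W(p))\leq\dim\sK_W(p)=\rk N'.$$
Hence $N''=0$, and $\bar g$ is injective on $\sK_W(p)$. Finally, (\ref{erho}) gives $r=\rk F-\rk N\geq\rho(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
$(3)\Rightarrow(2)$. Since $\sS$ and $\sO$ are ACM, the sequence of Definition \ref{dbasic} gives $H^i_*(P)=0$ for $i=1,\dots,n-2$. The same then holds for $E$.

$(2)\Rightarrow(1)$. This is clear, because $r-1\leq n-2$.

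$(1)\Rightarrow(3)$. Assume that $E$ does not split. Let $G$ be the homogeneous coordinate ring of $\Q_n$, let $M=H^0_*(E)$, and take a minimal graded free cover
$$0\to N\to F=\bigoplus_t\Gamma_t\otimes_k G(-t)\to M\to0,$$
where the $\Gamma_t$ are vector spaces. By Remark \ref{rdict}, Proposition \ref{plin} applies to the localization at the vertex. So $N$ is a nonzero graded MCM module without free summands. We choose the complex $F_1\xrightarrow{\varphi}F_0\xrightarrow{\psi}F_1(2)$ and the map $g:F_0\to F$ homogeneous of degree zero.

Let $W^t_0$ be the part of degree $t$ of $F_0\otimes k$, and let $W^t_1$ be the part of degree $t+1$ of $F_1\otimes k$. The linear parts of $\varphi$ and $\psi$ preserve $W^t=W^t_0\oplus W^t_1$. So $W=\bigoplus_tW^t$ as a Clifford module, and $\bar g$ is the direct sum of maps $\bar g_t:W^t_0\to\Gamma_t$. By Proposition \ref{plin}, each $\bar g_t$ is injective on the fibres of $\sK_{W^t}$. From (\ref{erk}) and (\ref{erho}) we get
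$$n>r=\sum_t\bigl(\dim\Gamma_t-\rk\sK_{W^t}\bigr)\geq\sum_{W^t\neq0}\rho(W^t).$$
By Proposition \ref{prho}, each term of the last sum is at least $n/2$. So exactly one $W^t$ is nonzero, and after twisting $E$ we may assume that $W=W^0$. Since $\rho(W)<n$, the pair $(n,\sS_W)$ appears in the table (\ref{table}).

Now $F_0=W_0\otimes G$, and the matrices $\varphi,\psi$ are linear. So the sheaf associated to $N$ is $\sK_W$, and we have an exact sequence
$$0\to\sK_W\to\bigoplus_t\Gamma_t\otimes\sO(-t)\to E\to0,$$
in which the component $\sK_W\to\Gamma_0\otimes\sO$ is induced by $\bar g_0$.

Let $\kappa=\rk\sK_W$. The closed cone $\bar g_0(C_W)\subset\Gamma_0$ has dimension $\kappa+\rho(W)$. Choose a quotient $\Gamma_0\to\Gamma$ of this dimension, whose kernel meets the cone only in $0$. The composite $h:W_0\to\Gamma$ satisfies $\ker h\cap C_W=0$. By Remark \ref{rexist}, $P=(\Gamma\otimes\sO)/h(\sK_W)$ is basic. We have a commutative diagram with exact rows
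$$\begin{array}{ccccccccc}
0&\to&\sK_W&\to&\bigoplus_t\Gamma_t\otimes\sO(-t)&\to&E&\to&0\\
&&\|&&\downarrow&&\downarrow&&\\
0&\to&\sK_W&\to&\Gamma\otimes\sO&\to&P&\to&0.
\end{array}$$
The middle vertical map is surjective, and its kernel
$$L=\bigl(\ker(\Gamma_0\to\Gamma)\otimes\sO\bigr)\oplus\bigoplus_{t\neq0}\Gamma_t\otimes\sO(-t)$$
splits. The snake lemma gives the sequence $0\to L\to E\to P\to0$.
\end{proof}

We can now say exactly when the last hypothesis of Theorem \ref{tBM} is superfluous.

\begin{corollary}\label{cdrop}
Let $n\geq3$. In any characteristic, the following conditions are equivalent:
\begin{enumerate}
\item Every bundle $E$ on $\Q_n$ with $H^i_*(E)=0$ for $0<i<\min\{\rk E,n\}$ is a direct sum of line bundles and twisted spinor bundles.
\item $n\neq4,5,6,10$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $n\neq4,5,6,10$, and let $E$ be as in $(1)$. If $\rk E\geq n$, then $E$ is ACM and Kn\"orrer's theorem (\cite{Kn}, \cite{BEH}) applies. If $\rk E<n$, then by Theorem \ref{t1} either $E$ splits, or $n=3$ and $E$ is a twist of $\Sigma$.

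For $n=4,5,6,10$ there is a basic bundle $P$ with $a>0$. It has rank less than $n$ and satisfies the vanishing in $(1)$. If $P$ were ACM, Serre duality would give $H^1(P^\vee)=0$. Then $\sO$ would be a direct summand of $\sS$, which is not the case.
\end{proof}

The same method gives a statement for modules which need not be graded.

\begin{corollary}\label{codp}
Let $R$ be an ordinary double point of dimension $d$, where $d=8$, $d=10$ or $d\geq12$. Then, for $j\leq d$, every non-free $j$-th syzygy over $R$ has rank at least $j$. For every other $d\geq2$, this fails at the vertex of the cone over $\Q_{d-1}$.
\end{corollary}

\begin{proof}
Put $n=d-1$, and suppose that $M$ is a non-free $j$-th syzygy of rank $r<j\leq d$. Then $M$ satisfies $(S_{r+1})$, and Propositions \ref{plin} and \ref{prho} give $r\geq n$. So $r=n$, and $M$ is MCM. Applying (\ref{erk}) to a non-free indecomposable summand of $M$, we get $n\geq2^{\lfloor(n-1)/2\rfloor}$. This is false for $n=7$, $n=9$ and $n\geq11$.

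For $n=3,4,5,6,10$ and $P$ basic, the module $H^0_*(P)$ is a non-free $n$-th syzygy of rank less than $n$. For $n=1,2,8$, a spinor bundle gives a non-free MCM module, of rank $1,1,8$ respectively. It is a $d$-th syzygy of rank less than $d$.
\end{proof}

\begin{remark}
The implication $(2)\Rightarrow(3)$ of Theorem \ref{t1} does not extend to rank $n$. Let $\pi:\Q_n\to\PP^n$ be the projection from a point outside the quadric, so that $\pi_*\sO=\sO\oplus\sO(-1)$. For every $n\geq3$, the bundle $\pi^*T_{\PP^n}$ has rank $n$ and satisfies $H^1_*=\dots=H^{n-2}_*=0$, while $H^{n-1}_*\neq0$. The same bundle shows that the range of $i$ in Corollary \ref{cdrop} cannot be shortened to $0<i<\min\{\rk E-1,n\}$ on any quadric.
\end{remark}

\end{document}
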